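\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
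\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\bl}{bl}

\title{Flat Deformations of Symplectic Singularities\\ and Centers of Cherednik Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Centers of rational Cherednik algebras, and of their degree-one analogues, deform the invariant algebra $S(V)^G$. We study all flat commutative deformations of $S(V)^G$ for a finite group $G\subset\Sp(V)$, with no Poisson condition. We prove that they are unobstructed, compute their tangent space, and show that the centers of deformations of $S(V)\#G$ are dense among them. Unobstructedness holds more generally for every affine symplectic variety that has quotient singularities or a symplectic resolution along each leaf of codimension four. In particular it holds for every affine variety with a symplectic resolution. As an application we describe all filtered deformations of the invariants of the symmetric group in its doubled standard representation.
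\end{abstract}

\section{Introduction}

One reason to deform a skew group algebra $S(V)\#G$ is to deform its center $S(V)^G$, and with it the singularity $V/G$. When $G\subset\mathrm{SL}_2(\C)$ this method gives everything. The Kleinian singularity $V/G$ has a smooth deformation space $\ft/W$, described by Brieskorn and Grothendieck \cite{Brieskorn,Slodowy}, and the centers of the algebras of Crawley-Boevey and Holland \cite{CBH} form the pullback of the semiuniversal family to $\ft$. At the other extreme, $V/G$ is rigid when $G$ acts freely outside a subset of codimension three, by a theorem of Schlessinger \cite{Schlessinger}.

For $G\subset\Sp(V)$ in higher dimension, the existing theory concerns \emph{Poisson} deformations. These form a smooth finite-dimensional space, as Namikawa proved for all affine symplectic varieties \cite{Nam11}, and they are accounted for by the centers of the symplectic reflection algebras $H_{0,c}$ \cite{EG,GK,Bellamy}. But as soon as $G$ contains a symplectic reflection and $\dim V>2$, the space of \emph{flat} deformations is infinite-dimensional. Foster-Greenwood and Kriloff \cite{FGK} found a three-parameter family of degree-one rational Cherednik algebras for $S_n$ that extends $H_{0,c}$, and suggested that such algebras should shed light on the deformations of $S(V)^G$ and on orbifold singularities. This raises two questions. What is the full deformation space of $S(V)^G$? How much of it comes from $S(V)\#G$?

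The main difficulty is the presence of possible obstructions. Flat deformations are known to be unobstructed for projective symplectic varieties \cite{Nam01,Nam06} and for certain compact Calabi--Yau orbifolds \cite{Ran}. Those proofs use the Hodge theory of a compact space and do not concern the deformations of the singularities themselves. Canonical Gorenstein singularities can be obstructed, as the cone over the sextic del Pezzo surface shows \cite{Altmann}. The obstruction space of a symplectic singularity also need not vanish (Remark~\ref{rem:T2}). Our results are as follows.

\begin{Theorem}\label{thA}
Let $X$ be an affine symplectic variety. Suppose that each symplectic leaf of codimension four contains a point near which, in the \'etale topology, $X$ has quotient singularities or has a projective symplectic resolution. Then the flat deformations of $X$ are unobstructed.

In particular, this holds if $X=V/G$ for a finite group $G\subset\Sp(V)$, if $X$ has a projective symplectic resolution, or if $X$ has no leaf of codimension four.
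\end{Theorem}

The second case includes the Slodowy slices in nilpotent cones, the quiver varieties that admit symplectic resolutions, and the unimodular hypertoric varieties. See Theorem~\ref{thm:unobstructed} for the proof, and Corollary~\ref{cor:ci} for a single family with finitely many parameters from which all deformations of $X$ are cut out.

For the next statement, call $\Gamma\subset G$ a \emph{minimal parabolic subgroup} if it is the stabilizer of a vector and $\codim V^\Gamma=2$. Then $\Gamma\subset\mathrm{SL}_2(\C)$. Let $h$ be the largest Coxeter number of the root systems of these subgroups.

\begin{Theorem}\label{thB}
Let $G\subset\Sp(V)$ be finite.
\begin{enumerate}
\item[$(1)$] The flat commutative deformations of $S(V)^G$ are unobstructed, with tangent space
\[
T^1=\bigoplus_{\Gamma}\big(\C[V^\Gamma]\otimes T^1(\C^2/\Gamma)\big)^{N_G(\Gamma)},
\]
where $\Gamma$ runs over the conjugacy classes of minimal parabolic subgroups.
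\item[$(2)$] Let $c$ be generic and $m>h$. Every flat commutative deformation of $S(V)^G$ over $\C[t]/(t^m)$ that agrees modulo $t^{h+1}$ with the center of $H_{0,tc}$ is the center of a deformation of $S(V)\#G$.
\item[$(3)$] There is a flat family over the affine space $T^1_{<0}$ of classes of negative degree whose fibers are all of the commutative filtered deformations of $S(V)^G$.
\end{enumerate}
\end{Theorem}

Part (2) says that centers fill a whole neighborhood of the Calogero--Moser arc, so they are dense. See Theorem~\ref{thm:quotient} for the proof, and Theorem~\ref{thm:Sn} and Table~\ref{table} for the symmetric group. There the degree-one algebras of \cite{FGK} supply generators of $T^1$ that cannot be reached from the Poisson deformation. This is also why Theorem~\ref{thA} does not follow by moving $X$ as a complete intersection inside its universal Poisson deformation.

We do not know whether the hypothesis in codimension four can be removed from Theorem~\ref{thA}; it is used only through Proposition~\ref{prop:purity}. We also do not decide which quotients $V/G$ admit a flat smoothing.

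The paper is organized as follows. Section~\ref{Prelim} collects preliminaries and outlines the strategy. Section~\ref{Quotient} clears obstructions at quotient singularities by deforming the skew group algebra. Section~\ref{Resolution} shows that obstructions for the resolution in codimension two are detected in codimension four. Section~\ref{Descent} passes from that resolution to $X$ and proves Theorem~\ref{thA}. Section~\ref{Descriptions} describes the resulting deformations of invariant algebras.

\section{Preliminaries}\label{Prelim}

We work over $\C$. The letter $R$ denotes a local Artinian $\C$-algebra with maximal ideal $\fm_R$, and $R_m=\C[t]/(t^m)$.

\subsection{Deformation functors}

A \emph{deformation} over $R$ of a variety or an associative algebra is a flat lift together with an identification of its special fiber. Let $R'\to R$ be a \emph{small extension}, that is, a surjection with one-dimensional kernel. A deformation over $R$ has an obstruction class, and if this class vanishes then its lifts to $R'$ form a torsor under the tangent space. We refer to this action as \emph{twisting}. The tangent and obstruction spaces are $T^1$ and $T^2$ for an affine variety, $H^1(T)$ and $H^2(T)$ for a smooth variety with tangent sheaf $T$, and $\HH^2$ and $\HH^3$ for an algebra. A deformation functor $\mathsf D$ is \emph{unobstructed} if $\mathsf D(R')\to\mathsf D(R)$ is always surjective.

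\begin{Lemma}\label{lem:criterion}
Let $\mathsf D\to\mathsf E$ be a morphism of deformation functors that is surjective on tangent spaces. If $\mathsf D$ is unobstructed, then $\mathsf D(R)\to\mathsf E(R)$ is surjective for all $R$, and $\mathsf E$ is unobstructed.
\end{Lemma}

\begin{proof}
Use induction along small extensions $R'\to R$. Given $x\in\mathsf E(R')$, choose a preimage in $\mathsf D(R)$ of its reduction, lift the preimage to $R'$, and twist the lift so that it maps to $x$. The second claim follows from the first.
\end{proof}

For an affine variety $X$, the functor $\Def_X$ is governed by a differential graded Lie algebra, and so has a \emph{Kuranishi map} \cite{Manetti}. This is a formal sum $o=\sum_{k\ge2}o_k$ of homogeneous polynomial maps $o_k\colon T^1\to T^2$ of degree $k$. Every $\tau\in T^1\otimes\fm_R$ with $o(\tau)=0$ defines a deformation over $R$, and every deformation arises in this way. Moreover, any lift of the deformation to $R'$ is defined by a lift of $\tau$ that is again a zero of $o$. No finiteness assumption on $T^1$ is needed. In particular, $\Def_X$ is unobstructed if $o=0$.

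\subsection{Symplectic varieties}

A \emph{symplectic variety} is a normal variety $X$ whose smooth locus has a symplectic form $\omega$ that extends regularly to any resolution. We assume that $X$ is affine, of dimension $2N$. It has rational Gorenstein singularities \cite{Beauville}, and so it is Cohen--Macaulay. It has finitely many symplectic leaves, and along a leaf of codimension two it is formally the product of the leaf with a Kleinian singularity \cite{Kaledin}. By Artin approximation this holds \'etale locally.

Let $U\subset X$ be the union of the leaves of codimension at most two, and let $\Sigma$ be the singular locus of $U$. The complement $\Delta=X\setminus U$ has codimension at least four. Hence $H^0(U,\cO)=\cO(X)$ and $H^1(U,\cO)=0$, so restriction identifies $\Def_X$ with $\Def_U$, as in \cite{Schlessinger}.

Let $\pi\colon\tU\to U$ be the minimal resolution. It is projective, and $\omega$ is symplectic on $\tU$. Since $R^1\pi_*\cO=0$, a deformation $\cY$ of $\tU$ has a \emph{blow-down} $\bl(\cY)$. This is the deformation of $U$, or equivalently of $X$, with structure sheaf $\pi_*\cO_{\cY}$. Put $\cR=R^1\pi_*T_{\tU}$.

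\begin{Lemma}\label{lem:split}
We have $R\pi_*T_{\tU}\cong T_U\oplus\cR[-1]$. In particular, vector fields lift from $U$ to $\tU$, and there is an exact sequence
\begin{equation}\label{eq:H1}
0\to H^1(U,T_U)\to H^1\big(\tU,T_{\tU}\big)\to H^0(\Sigma,\cR)\to0.
\end{equation}
\end{Lemma}

\begin{proof}
Since $U$ has quotient singularities, its sheaves $\Omega_U^{[p]}$ of reflexive forms are maximal Cohen--Macaulay and equal to $\pi_*\Omega^p_{\tU}$ \cite{Steenbrink}. The Grothendieck dual of $\Omega_U^{[2N-1]}\to R\pi_*\Omega^{2N-1}_{\tU}$ is therefore a map $R\pi_*\Omega^1_{\tU}\to\Omega_U^{[1]}$. Its composite with $\Omega_U^{[1]}\to R\pi_*\Omega^1_{\tU}$ is the identity on the smooth locus, and hence everywhere. The fibers of $\pi$ have dimension at most one, and $\omega$ identifies one-forms with vector fields.
\end{proof}

\subsection{Kleinian singularities and charts}\label{Charts}

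We recall the following facts from \cite{Brieskorn,Slodowy}. Let $Q=\C^2/\Gamma$ be a Kleinian singularity with minimal resolution $\tQ$. The space
\[
\ft=H^2\big(\tQ,\C\big)=H^1\big(\tQ,\Omega^1\big)\cong H^1\big(\tQ,T\big)
\]
carries a root system. Denote its Weyl group by $W$, its degrees by $d_i\ge2$, and its Coxeter number by $h_\Gamma=\max d_i$.

The surface $Q$ is defined by a weighted homogeneous polynomial $F(x_1,x_2,x_3)$ of weight $h_\Gamma$. The weights $w_a$ of the variables satisfy $w_a\ge1$ and $w_1+w_2+w_3=h_\Gamma+1$. The algebra $\C[x_1,x_2,x_3]/(\partial_1F,\partial_2F,\partial_3F)$ has a basis of monomials $\mu_i$ of weights $h_\Gamma-d_i$, and the semiuniversal deformation of $Q$ is
\[
F_f=F+\sum_if_i\mu_i.
\]
There are basic invariants $p_i\in\C[\ft]^W$ of degrees $d_i$ such that the family $F_{p(c)}=0$, for $c\in\ft$, has a simultaneous resolution whose Kodaira--Spencer map is the identification above. The differential of $p=(p_i)$ is invertible off the root hyperplanes. Finally, the maximal ideal of the singular point annihilates $H^1(\tQ,T)$.

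A \emph{chart} is an affine variety $U'$ with \'etale maps to $U$ and to $\Sigma'\times Q$, where $\Sigma'$ is smooth and affine, such that the singular locus of $U'$ maps isomorphically to $\Sigma'$. Charts cover $\Sigma$, and any \'etale neighborhood of a point of $\Sigma$ can be refined to a chart.

Given $f_i\in\cO(\Sigma')\otimes\fm_R$, the equation $F_f=0$ deforms $\Sigma'\times Q$. It therefore induces a deformation $Q_f$ of $U'$. Likewise $c\in\ft\otimes\cO(\Sigma')\otimes\fm_R$ defines a deformation $\tQ_c$ of the resolution $\tU'$ of $U'$, and
\[
\bl\big(\tQ_c\big)=Q_{p(c)}.
\]
The tangent spaces of $\Def_{U'}$ and $\Def_{\tU'}$ are $\bigoplus_i\cO(\Sigma')\mu_i$ and $H^0(\Sigma',\cR)=\ft\otimes\cO(\Sigma')$, and twisting corresponds to changing $f$ or $c$. By induction on $R$, every deformation of $U'$ is isomorphic to some $Q_f$, and every deformation of $\tU'$ is isomorphic to some $\tQ_c$. We call such an isomorphism a \emph{standard form}. A standard form over $R$ extends to any lift of the deformation.

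Globally, $\omega$ gives an isomorphism
\begin{equation}\label{eq:local-system}
\cR\cong R^1\pi_*\Omega^1_{\tU}=\mathbb L\otimes\cO_\Sigma.
\end{equation}
Here $\mathbb L=R^2\pi_*\C$ is a local system with fiber $\ft$, whose monodromy acts by automorphisms of the Dynkin diagram. On a chart, \eqref{eq:local-system} differs from the identification $H^0(\Sigma',\cR)=\ft\otimes\cO(\Sigma')$ by a unit of $\cO(\Sigma')$. This unit is the ratio between the restriction of $\omega$ to the fibers over $\Sigma'$ and the standard form on $\tQ$, evaluated along $\Sigma'$.

\begin{Definition}
A class $\eta\in H^1(\tU,T)$ is \emph{regular} if its image under \eqref{eq:H1} and \eqref{eq:local-system} is a flat section of $\mathbb L$ that lies on no root hyperplane.
\end{Definition}

Regular classes exist: the class corresponding under $\omega$ to the first Chern class of a $\pi$-ample line bundle is one.

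\subsection{Strategy}

We first prove that $\Def_{\tU}$ is unobstructed. An obstruction class is detected along the leaves of codimension four (Section~\ref{Resolution}). At a quotient singularity it vanishes because the deformations of $\tU$ come from the skew group algebra (Section~\ref{Quotient}).

We then pass to $\Def_X$. For Poisson deformations, Namikawa makes the corresponding step by comparing dimensions \cite{Nam11}. That argument is not available here: the spaces are infinite-dimensional, and the map $c\mapsto p(c)$ on functions is far from surjective. Instead we show that its image contains a full neighborhood of any arc with a regular tangent vector. This forces the Kuranishi map of $X$ to vanish (Section~\ref{Descent}).

\section{Clearing obstructions at quotient singularities}\label{Quotient}

In this section $X=M/G$, where $M$ is a smooth connected affine symplectic variety and $G$ is a finite group acting faithfully and preserving the form. Let $A=\cO(M)\#G$, let $e\in\C G$ be the symmetrizing idempotent, and let $Z=eAe=\cO(M)^G$. Since $\C G$ is semisimple, it lifts to any deformation $A_R$ of $A$, uniquely up to conjugacy. Let $\Def^{\,c}_A$ be the functor of deformations for which $eA_Re$ is commutative.

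\subsection{Deformations with commutative spherical subalgebra}

We begin with the Satake isomorphism, which is due to Etingof and Ginzburg for $H_{0,c}$ \cite{EG}.

\begin{Lemma}\label{lem:satake}
If $B=eA_Re$ is commutative, then $z\mapsto ze$ is an isomorphism from the center of $A_R$ to $B$, and $A_R$ is a finite module over its center.
\end{Lemma}

\begin{proof}
Since $G$ acts freely in codimension one, the map $A\to\End_Z(Ae)$ is bijective. For a small extension $R'\to R$, with $B'=eA_{R'}e$, the exact sequence $0\to A\to A_{R'}\to A_R\to0$ maps to the exact sequence
\[
0\to\End_Z(Ae)\to\End_{B'}(A_{R'}e)\to\End_B(A_Re).
\]
By induction, $A_R\cong\End_B(A_Re)$. If $B$ is commutative, right multiplication by $b\in B$ is a central endomorphism, and this gives the inverse of $z\mapsto ze$. Finiteness lifts from $A$ because $\fm_R$ is nilpotent.
\end{proof}

By \cite{Farinati,GK},
\[
\HH^k(A)=\Big(\bigoplus_{g\in G}\ \bigoplus_{Y\subset M^g}H^0\big(Y,{\textstyle\bigwedge^{k-\codim Y}}T_Y\otimes\det\mathcal N_Y\big)\Big)^G,
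\]
where $Y$ runs over the components of $M^g$ and $\mathcal N_Y$ is the normal bundle. Every $Y$ has even codimension, and $\omega$ trivializes $\det\mathcal N_Y$. Thus
\[
\HH^2(A)=H^0\big(M,{\textstyle\bigwedge^2}T_M\big)^G\oplus\cC,\qquad
\cC=\Big(\bigoplus_{g}\ \bigoplus_{\codim Y=2}\cO(Y)\Big)^G,
\]
and $\HH^3(A)$ consists of sections of vector bundles on $M$ and on the components $Y$ of codimension two.

For $M=V$, the vanishing of the first obstruction for classes in $\cC$ is due to Shepler and Witherspoon \cite{SW2}; see also \cite{NW}. We need all of the obstructions. We use reduction to generic points of fixed loci, in the manner of \cite{Etingof}.

\begin{Lemma}\label{lem:skew}
The functor $\Def^{\,c}_A$ is unobstructed, with tangent space $\cC$.
\end{Lemma}

\begin{proof}
Let $A_R\in\Def^{\,c}_A(R)$ and let $R'\to R$ be a small extension.

\emph{Step 1.} Suppose that $A_R$ has a lift $A_{R'}$. The commutator of $eA_{R'}e$ is then an alternating biderivation of $Z$. Such biderivations are the same as invariant bivector fields on $M$, because $G$ acts freely in codimension one. Twisting by $(\beta,\delta)\in\HH^2(A)$, with $\delta\in\cC$, changes this bivector by $\beta$, up to a fixed normalization. Indeed, this can be checked on the free locus, where $A$ is Morita equivalent to $Z$ and $\delta$ vanishes. Hence $A_R$ has a lift in $\Def^{\,c}_A(R')$, and such lifts form a torsor under $\cC$.

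\emph{Step 2.} Take a point of $M$ whose stabilizer $\Gamma$ is trivial or has a fixed locus of codimension two there. By Luna's slice theorem its image has a chart $U'$ (with $Q=\C^2$ if $\Gamma=1$) on which $A\otimes_Z\cO(U')$ is a matrix algebra over the pullback $A'$ of $\cO(\Sigma')\otimes(\C[u,v]\#\Gamma)$. For a class function $c$ on $\Gamma\setminus\{1\}$ with values in $\cO(\Sigma')\otimes\fm_R$, the relation
\begin{equation}\label{eq:CBH}
uv-vu=\sum_{s\neq1}c_s\,s
\end{equation}
defines a flat deformation with commutative spherical subalgebra \cite{CBH}. By \'etale base change over its center, it induces a deformation $A'_c$ of $A'$. These class functions account for the whole space $\cC$ of $A'$. By Step~1 and induction on $R$, every element of $\Def^{\,c}_{A'}(R)$ is isomorphic to some $A'_c$. It therefore lifts to $R'$.

\emph{Step 3.} By Lemma~\ref{lem:satake} we may base change $A_R$ along the \'etale algebra over its center that lifts $\cO(U')$. The result is a matrix algebra over an element of $\Def^{\,c}_{A'}(R)$, so it lifts to $R'$. Obstruction classes are natural for homomorphisms of deformations. Hence the obstruction of $A_R$ maps to zero in
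\[
\HH^3\big(A,A\otimes_Z\cO(U')\big)=\HH^3(A)\otimes_Z\cO(U').
\]
The charts of Step~2 meet $M$ and every $Y$ of codimension two in dense subsets. By the description of $\HH^3(A)$, the obstruction is zero. Step~1 now completes the proof.
\end{proof}

\subsection{Deforming the resolution}

\begin{Proposition}\label{prop:quotient}
For $X=M/G$ there is a morphism $\Def^{\,c}_A\to\Def_{\tU}$ that is bijective on tangent spaces and whose composite with $\bl$ sends an algebra to its center. Hence $\Def_{\tU}$ is unobstructed, and each of its elements comes from $\Def^{\,c}_A$.
\end{Proposition}

\begin{proof}
Given $A_R$ with center $B$, consider the scheme over $\Spec B$ that parametrizes the quotient $A_R$-modules of $A_Re$ that are locally free over the base and fiberwise isomorphic to the regular representation of $G$. By Lemma~\ref{lem:satake} it is a subscheme of a relative Grassmannian, and its formation commutes with base change. Let $\cY$ be its part lying over $U$.

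On a chart as in Step~2 above, Morita equivalence identifies $\cY$ with the corresponding scheme for \eqref{eq:CBH}. This is the pullback of the family of quiver varieties that realizes the simultaneous resolution of $Q$, under a linear identification of the class functions on $\Gamma\setminus\{1\}$ with $\ft$ \cite{Kronheimer,CS}. Thus $\cY$ is a flat deformation of $\tU$, and on the chart it is $\tQ_c$. The map $B\to H^0(\cY,\cO)$ is a map of flat deformations that is an isomorphism modulo $\fm_R$. So $\bl(\cY)=\Spec B$.

The tangent map is compatible with \'etale localization and is an isomorphism on charts. The preimage of $\Delta$ has codimension at least two in each $Y$, so sections of $\cC$ extend across it. It follows that $\cC\cong H^0(\Sigma,\cR)$. Finally, $T_X$ is a direct summand of the pushforward of $T_M$, so it is maximal Cohen--Macaulay. Since $\codim\Delta\ge4$,
\begin{equation}\label{eq:depth}
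H^1(U,T_U)=H^2(U,T_U)=0.
\end{equation}
By \eqref{eq:H1} the tangent map is bijective. Now apply Lemmas~\ref{lem:criterion} and~\ref{lem:skew}.
\end{proof}

\section{Clearing obstructions on the resolution}\label{Resolution}

Now $X$ is any affine symplectic variety. Choose a projective resolution $\rho\colon\widetilde X\to X$ that equals $\pi$ over $U$.

\subsection{Detecting obstructions in codimension four}

We use Saito's theory of Hodge modules \cite{Saito}; the properties we need are collected in \cite[Sections~4 and~8]{KS}. Let $\mathcal M$ be the zeroth perverse cohomology of the direct image of the Hodge module $\mathbb Q^H_{\widetilde X}[2N]$. It is polarizable of weight $2N$. Define complexes with coherent cohomology on $X$ by
\[
K^p=\gr^F_{-p}\DR(\mathcal M)[p-2N].
\]
They have the following properties.
\begin{enumerate}
\item[(a)] By the decomposition theorem, $K^p$ is a direct summand of $R\rho_*\Omega^p_{\widetilde X}$. The two agree over any open set on which $\rho$ is semismall, and in particular over $U$.
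\item[(b)] The complex $K^p$ lies in degrees at most $2N-p$, because a de Rham complex lies in degrees at most $0$.
\item[(c)] The polarization gives $K^p\cong R\mathcal Hom(K^{2N-p},\cO_X)$. Here we use that the dualizing complex of $X$ is $\cO_X[2N]$.
\end{enumerate}
So $K^{2N-1}$ lies in degrees at most one. Since $X$ is affine,
\begin{equation}\label{eq:top}
\mathbb H^2\big(X,K^{2N-1}\big)=0.
\end{equation}
For a closed subset $E\subset X$, property (c) gives $R\underline\Gamma_EK^1=R\mathcal Hom(K^{2N-1},R\underline\Gamma_E\cO_X)$, where $R\underline\Gamma_E$ denotes local cohomology. Since $X$ is Cohen--Macaulay,
\begin{equation}\label{eq:loc}
\mathcal H^i_E\big(K^1\big)=0\qquad\text{for}\quad i<\codim E-1.
\end{equation}

For an \'etale map $X'\to X$ we write $U'$ and $\tU'$ for the pullbacks of $U$ and $\tU$.

\begin{Proposition}\label{prop:purity}
Let $\theta\in H^2(\tU,T)$. Suppose that each leaf of codimension four contains a point with an \'etale neighborhood $X'$ such that $\theta$ pulls back to zero on $\tU'$. Then $\theta=0$.
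\end{Proposition}

\begin{proof}
Use $\omega$ and (a) to regard $\theta$ as an element of $\mathbb H^2(U,K^1)$. We first extend it to $X$.

By \eqref{eq:loc}, the sheaves $\mathcal H^i_\Delta(K^1)$ vanish for $i<3$. So the boundary $\partial\theta\in\mathbb H^3_\Delta(X,K^1)$ is a section of $\mathcal H^3_\Delta(K^1)$. Local cohomology commutes with \'etale pullback. Thus the support $E$ of this section is a closed subset of $\Delta$ that contains no leaf of codimension four, and so $\codim E\ge5$. The sections of $\mathcal H^3_\Delta(K^1)$ supported on $E$ form the group $\mathbb H^3_E(X,K^1)$, which is zero by \eqref{eq:loc}. Hence $\partial\theta=0$, and $\theta$ is the restriction of a class $\widehat\theta\in\mathbb H^2(X,K^1)$.

The form $\omega$ is regular on $\widetilde X$, so we have a morphism
\[
K^1\longrightarrow R\rho_*\Omega^1_{\widetilde X}\xrightarrow{\ \omega^{N-1}\wedge\ }R\rho_*\Omega^{2N-1}_{\widetilde X}\longrightarrow K^{2N-1}.
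\]
It kills $\widehat\theta$, by \eqref{eq:top}. Over $U$ it is an isomorphism, by (a) and the nondegeneracy of $\omega$ on $\tU$. Therefore $\theta=0$.
\end{proof}

\subsection{Unobstructedness of the resolution}

\begin{Lemma}\label{lem:resolvable}
If $X$ has a projective symplectic resolution, then $\Def_{\tU}$ is unobstructed.
\end{Lemma}

\begin{proof}
Take $\rho$ to be this resolution. It equals $\pi$ over $U$, and it is semismall \cite{Kaledin}. Hence $K^p=R\rho_*\Omega^p_{\widetilde X}$ on all of $X$. Since $T\cong\Omega^{2N-1}$ on $\widetilde X$, equation \eqref{eq:top} gives the known vanishing $H^2(\widetilde X,T)=0$. So $\Def_{\widetilde X}$ is unobstructed. Since also $T\cong\Omega^1$, equation \eqref{eq:loc} for $E=\Delta$ shows that $H^1(\widetilde X,T)\to H^1(\tU,T)$ is surjective. Apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{Theorem}\label{thm:resolution}
Under the hypothesis of Theorem~$\ref{thA}$, the functor $\Def_{\tU}$ is unobstructed.
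\end{Theorem}

\begin{proof}
Each leaf of codimension four has a point with an affine \'etale neighborhood $X'$ that either has a projective symplectic resolution or is a quotient $M/G$ of a smooth affine variety. In the second case we may assume that $G$ acts freely in codimension one. Then $\omega$ pulls back to an invariant symplectic form on $M$. By Lemma~\ref{lem:resolvable} or Proposition~\ref{prop:quotient}, the functor $\Def_{\tU'}$ is unobstructed. So every obstruction class in $H^2(\tU,T)$ pulls back to zero on each $\tU'$, and it vanishes by Proposition~\ref{prop:purity}.
\end{proof}

\section{Clearing obstructions on the singular variety}\label{Descent}

Throughout this section $X$ is an affine symplectic variety for which $\Def_{\tU}$ is unobstructed. If $\Sigma$ is empty then $\Def_X=\Def_{\tU}$, so we assume that it is not. Let $h$ be the largest Coxeter number occurring along $\Sigma$.

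\subsection{Comparing standard forms}

The parameters $f_i$ of a standard form are not invariants of a deformation. The next lemma shows that their ambiguity respects the degrees $d_i$.

\begin{Lemma}\label{lem:weights}
Fix a chart and $1\le j\le m$. Let $f$ and $f'$ be parameters over $R_m$ such that $f\equiv f'\bmod t^j$ and both $f_i$ and $f_i'$ are divisible by $t^{d_i}$. If there is an isomorphism $Q_f\cong Q_{f'}$ that is the identity modulo $t^j$, then
\[
f_i\equiv f'_i \mod t^{\,j+d_i}\qquad\text{for all $i$}.
\]
\end{Lemma}

\begin{proof}
We may complete at a closed point of $\Sigma'$, with coordinates $y$. Give $R_m[[y,x_1,x_2,x_3]]$ the filtration in which $t$ has weight $1$, each $y$ has weight $0$, and $x_a$ has weight $w_a$. Then $F_f$ and $F_{f'}$ have weight at least $h_\Gamma$. The isomorphism lifts to an automorphism $\sigma$ of this ring with
\[
\sigma(F_{f'})=uF_f,\qquad \sigma\equiv\mathrm{id},\quad u\equiv1\mod t^j.
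\]
In particular $u-1$ and each $\sigma(y)-y$ have weight at least $j$. We prove by induction on $k$ that, modulo $t^k$,
\begin{equation}\label{eq:induction}
\sigma(x_a)-x_a\ \text{ has weight}\ge w_a+j,\qquad F_{f'}-F_f\ \text{ has weight}\ge h_\Gamma+j.
\end{equation}
For $k=m$ the second statement is the lemma. For $k=j$ both expressions vanish.

Assume \eqref{eq:induction} modulo $t^k$, where $j\le k<m$. Let $\xi_a$ and $g$ be the coefficients of $t^k$ in $\sigma(x_a)-x_a$ and in $F_{f'}-F_f$. Modulo $t^{k+1}$ we have
\[
0=\sigma(F_{f'})-uF_f=t^k\Big(\sum_a\xi_a\,\partial_aF+g\Big)+(\text{terms of weight}\ge h_\Gamma+j).
\]
So the component of $\sum_a\xi_a\partial_aF+g$ of weight $\nu$ vanishes whenever $\nu<h_\Gamma+j-k$. Note that such $\nu$ are less than $h_\Gamma$.

Now $g$ is a $\C[[y]]$-combination of the $\mu_i$, which are independent modulo the $\partial_aF$. Hence the component of $g$ of weight $\nu$ vanishes. What remains is a relation of weight $\nu$ among the $\partial_aF$. These form a regular sequence, so their relations are generated by the Koszul relations. The latter have weights $(h_\Gamma-w_a)+(h_\Gamma-w_b)=h_\Gamma+w_c-1\ge h_\Gamma$, where $\{a,b,c\}=\{1,2,3\}$. Thus the relation is zero. This proves \eqref{eq:induction} modulo $t^{k+1}$.
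\end{proof}

\subsection{Lifting to the resolution}

Fix a regular class $\eta$ and a deformation $\cY_0$ of $\tU$ over $\C[[t]]$ tangent to $\eta$. Put $\cX_0=\bl(\cY_0)$. On a chart, write $c_1\in\ft\otimes\cO(\Sigma')$ for the image of $\eta$. The matrix $dp(c_1)$ is invertible, so Hensel's lemma gives the following.
\begin{equation}\label{eq:hensel}
\text{If $f_i=t^{d_i}\big(p_i(c_1)+O(t)\big)$ for all $i$, then $f=p(c)$ for some $c=tc_1+O(t^2)$.}
\end{equation}

\begin{Proposition}\label{prop:lift}
Let $m>h$, and let $\cX$ be a deformation of $X$ over $R_m$ that is isomorphic to $\cX_0$ modulo $t^{h+1}$. Then $\cX$ is the blow-down of a deformation of $\tU$. In particular, $\cX$ lifts to $R_{m+1}$.
\end{Proposition}

\begin{proof}
Let $\cY$ be a deformation of $\tU$ over $R_k$, and let $\varphi$ be an isomorphism between $\bl(\cY)$ and $\cX$ over $R_l$, where $l\le k\le m$. Say that $(\cY,\varphi)$ \emph{extends} on a chart if there $\cY$ has a lift to $R_m$ whose blow-down is isomorphic to $\cX$ by a lift of $\varphi$. For $1\le j<m$, a \emph{$j$-approximation} is a pair with $k=j+1$ and $l=j$ that extends on every chart, and whose first-order class has the same image as $\eta$ in $H^0(\Sigma,\cR)$.

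\emph{Step 1: there is a $1$-approximation.} Take $\cY=\cY_0\bmod t^2$. On a chart, a standard form of $\cY_0$ gives a standard form of $\cX$ modulo $t^{h+1}$. Extend it to a standard form $Q_f$ of $\cX$. Since $d_i\le h$, the parameter $f$ satisfies the hypothesis of \eqref{eq:hensel}. The resulting $\tQ_c$ is the required extension.

\emph{Step 2: improving the isomorphism.} Let $(\cY,\varphi)$ be a $j$-approximation. Using $\varphi$, regard $\bl(\cY)$ and $\cX\bmod t^{j+1}$ as two lifts of one deformation over $R_j$. Their difference vanishes on every chart, so it lies in the subspace $H^1(U,T_U)$ of $T^1$. Twist $\cY$ by this class, using \eqref{eq:H1}. This does not change $\cY$ on charts, which are affine. After the twist, $\varphi$ lifts to an isomorphism $\varphi'$ over $R_{j+1}$.

On a chart, $\varphi'$ differs from the isomorphism provided by the local extension by an automorphism $1+t^j\xi$, where $\xi$ is a vector field on $U'$. By Lemma~\ref{lem:split} this automorphism lifts to $\cY$, and we absorb it into the identification of $\cY$ with the reduction of the extension. Thus $(\cY,\varphi')$ extends on every chart. If $j+1=m$, we are done.

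\emph{Step 3: improving the deformation.} Otherwise, choose a lift $\cY'$ of $\cY$ to $R_{j+2}$. Call a section $\delta$ of $\cR$ on a chart \emph{good} if the twist of $\cY'$ by $\delta$, together with $\varphi'$, extends there. Good sections exist by Step~2. We claim that they form a coset of the space of sections of
\[
\cK=\{\delta\in\cR\mid dp_i(c_1)\,\delta=0\ \text{ for all $i$ with }j+d_i<m\}.
\]
For $c=tc_1+O(t^2)$ and $c'=c+t^{j+1}\epsilon+O(t^{j+2})$, homogeneity of $p_i$ gives
\begin{equation}\label{eq:taylor}
p_i(c')-p_i(c)=t^{\,j+d_i}\,dp_i(c_1)\,\epsilon+O\big(t^{\,j+1+d_i}\big).
\end{equation}

Suppose that $\delta$ and $\delta+\epsilon$ are good. Extend one standard form of $\cY$ to standard forms $\tQ_c$ and $\tQ_{c'}$ of the two local extensions. Then $c$ and $c'$ are related as in \eqref{eq:taylor}. Both blow-downs are isomorphic to $\cX$ by lifts of $\varphi'$. So there is an isomorphism $Q_{p(c)}\cong Q_{p(c')}$ that is the identity modulo $t^{j+1}$. By Lemma~\ref{lem:weights} and \eqref{eq:taylor}, $\epsilon$ is a section of $\cK$.

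Conversely, suppose that $\delta$ is good, with extension $\tQ_c$, and that $\epsilon$ is a section of $\cK$. Lift $c$ to a power series. By Hensel's lemma we can solve
\[
p_i(c')=p_i(c)+t^{\,j+d_i}dp_i(c_1)\,\epsilon
\]
with $c'=c+t^{j+1}\epsilon+O(t^{j+2})$. Then $p(c')=p(c)$ over $R_m$, so $\delta+\epsilon$ is good. This proves the claim.

Under \eqref{eq:local-system}, $\cK$ is the common kernel of the differentials, at the flat section defined by $\eta$, of all homogeneous $W$-invariants of degree less than $m-j$. So $\cK$ comes from a local subsystem of $\mathbb L$. The monodromy is finite, and hence $\cK$ is a direct summand of $\cR$.

Goodness is preserved under refinement of charts. The cosets therefore glue to a global section of $\cR/\cK$. Lift this section to $H^0(\Sigma,\cR)$, and then to $H^1(\tU,T)$ by \eqref{eq:H1}. The twist of $\cY'$ by the resulting class, together with $\varphi'$, is a $(j+1)$-approximation.

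Induction on $j$ now proves that $\cX$ is a blow-down. It lifts to $R_{m+1}$ because $\Def_{\tU}$ is unobstructed.
\end{proof}

\subsection{Unobstructedness of symplectic varieties}

\begin{Theorem}\label{thm:unobstructed}
Let $X$ be an affine symplectic variety. If $\Def_{\tU}$ is unobstructed, then the Kuranishi map of $X$ vanishes. In particular, Theorem~$\ref{thA}$ holds.
\end{Theorem}

\begin{proof}
Let $\gamma\in tT^1[[t]]$ be a zero of $o$ that defines $\cX_0$. For $\tau\in T^1$ and $s\in\C$, put
\[
\gamma_s=\gamma+s\,t^{h+1}\tau.
\]
We claim that $o(\gamma_s)\equiv0\bmod t^m$ for all $m\ge h+1$. This is clear for $m=h+1$. If it holds for $m$, then $\gamma_s$ defines a deformation over $R_m$ that agrees with $\cX_0$ modulo $t^{h+1}$. By Proposition~\ref{prop:lift} this deformation lifts to $R_{m+1}$. So some lift of $\gamma_s\bmod t^m$ is a zero of $o$ modulo $t^{m+1}$. Since $o$ has no linear term, its value modulo $t^{m+1}$ is the same on all such lifts. This proves the claim.

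Now expand $o(\gamma+z\tau)=\sum_kz^kb_k(t)$, where $b_k\in T^2[[t]]$. Since $\gamma(0)=0$, we have $b_k(0)=o_k(\tau)$. The claim says that
\[
\sum_ks^k\,t^{k(h+1)}\,b_k(t)=0\qquad\text{for all}\quad s\in\C.
\]
The coefficient of each power of $t$ is a polynomial in $s$, so every $b_k$ is zero. Thus $o_k(\tau)=0$ for all $k$ and $\tau$. Together with Theorem~\ref{thm:resolution}, this proves Theorem~\ref{thA}.
\end{proof}

Although $T^1$ is usually infinite-dimensional, it is a finitely generated $\cO(X)$-module. This gives an analogue of Grothendieck's construction of the deformations of a Kleinian singularity inside a smooth ambient space.

\begin{Corollary}\label{cor:ci}
Let $X$ be as in Theorem~$\ref{thA}$, and let $\tau_1,\dots,\tau_r$ generate $T^1$ over $\cO(X)$. There is a formal deformation $\cX$ of $X$ over $\C[[s_1,\dots,s_r]]$ such that every deformation of $X$ over $R$ is isomorphic to a complete intersection
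\[
\{s_1=g_1,\ \dots,\ s_r=g_r\}\subset\cX\times\Spec R,\qquad g_i\in\cO(\cX)\otimes\fm_R.
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{thA}, the first-order deformation $\sum_is_i\tau_i$ extends to a formal deformation $\cX$. The $s_i$ form a regular sequence, so the displayed subschemes are flat over $R$. The functor of tuples $(g_i)$ is unobstructed, and its tangent map $(g_i)\mapsto\sum_i(g_i|_X)\,\tau_i$ is surjective. Apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{Remark}\label{rem:T2}
Theorem~\ref{thA} is not a consequence of the vanishing of $T^2$. For an isolated four-dimensional symplectic singularity we have $T^i=H^i(U,T)$ for $i=1,2$, and local duality gives $T^2\cong H^1(U,\Omega^1)^*\cong(T^1)^*$. This is nonzero for the closure of the minimal nilpotent orbit in $\mathfrak{sl}_3$.
\end{Remark}

\section{Descriptions of the deformations of invariant algebras}\label{Descriptions}

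Let $G\subset\Sp(V)$ be finite. We identify $V$ with $V^*$, so that $Z=S(V)^G$ is the coordinate ring of $X=V/G$, graded with $V$ in degree one. A \emph{filtered deformation} of $Z$ is a filtered algebra together with an isomorphism of its associated graded algebra with $Z$.

\subsection{Arbitrary symplectic groups}

For a class function $c$ on the set of symplectic reflections, the algebra $H_{0,tc}$ is an element of $\Def^{\,c}_A$ over $\C[t]$ \cite{EG}. Its first-order class in $\cC$ is given by the constants $c$. We call $c$ \emph{generic} if its restriction to each minimal parabolic subgroup lies on no root hyperplane. This is an open condition. It holds for $c\equiv1$, because $\sum_{s\ne1}s$ acts by $-1$ on every nontrivial irreducible representation of $\Gamma$.

\begin{Theorem}\label{thm:quotient}
Theorem~$\ref{thB}$ holds. The space $T^1(\C^2/\Gamma)$ appearing there has a basis in degrees $-2d_i$, where the $d_i$ are the degrees of the Weyl group attached to $\Gamma$.
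\end{Theorem}

\begin{proof}
(1) Unobstructedness is a case of Theorem~\ref{thA}. By \eqref{eq:depth}, $T^1$ is the space of sections over $\Sigma$ of the sheaf of local first-order deformations. The components of $\Sigma$ are the quotients $V^\Gamma_\circ/N_G(\Gamma)$, where $V_\circ^\Gamma$ is the set of vectors with stabilizer exactly $\Gamma$. The map $V^\Gamma\times\C^2/\Gamma\to X$ is \'etale along $V^\Gamma_\circ$. So the sheaf pulls back to the trivial bundle with fiber $T^1(\C^2/\Gamma)$. All fixed spaces are symplectic, so $V^\Gamma\setminus V^\Gamma_\circ$ has codimension at least two in $V^\Gamma$, and sections extend to $V^\Gamma$. This gives the formula. The degrees of the present grading are twice the weights of Section~\ref{Charts}.

(2) By Proposition~\ref{prop:quotient}, $H_{0,tc}$ determines a deformation $\cY_0$ of $\tU$ whose blow-down is its center. The first-order class of $\cY_0$ is regular because $c$ is generic. By Proposition~\ref{prop:lift}, the given deformation is the blow-down of a deformation of $\tU$. By Proposition~\ref{prop:quotient} again, it is the center of a deformation of $S(V)\#G$.

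(3) We argue as in Pinkham's theory of deformations of negative weight \cite{Pinkham}. The Kuranishi construction can be carried out compatibly with the grading. Since $o=0$, it gives a homogeneous formal family over $T^1$. Restrict this family to $T^1_{<0}$, which is finite-dimensional by (1). The coordinates on $T^1_{<0}$ have positive degree and $Z$ is nonnegatively graded, so the structure constants are polynomials. The fibers are therefore commutative filtered deformations.

Conversely, the Rees algebra of a commutative filtered deformation is a homogeneous deformation over $\C[t]$, with $t$ in degree one. It is defined by an arc $\sum_{i>0}t^i\tau_i$ with $\tau_i\in T^1_{-i}$. Setting $t=1$ identifies the filtered deformation with the fiber over $\sum_i\tau_i$.
\end{proof}

\subsection{The symmetric group}

Let $G=S_n$ with $n\ge3$ act on $V=\fh^*\oplus\fh$ by the doubled standard representation. Up to conjugacy the only minimal parabolic subgroup is $\Gamma=\langle(12)\rangle$. Its normalizer is $\Gamma\times S_{n-2}$, and $V^\Gamma$ is the doubled permutation representation of $S_{n-2}$. Hence
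\begin{equation}\label{eq:Sn}
T^1\cong\C\big[\Sym^{n-2}\C^2\big],
\end{equation}
with the constants in degree $-4$. Counting multisymmetric polynomials of degree at most three gives Table~\ref{table}. The space $\cC$ is the same ring with the constants in degree $-2$.

\begin{table}[h]
\centering
\caption{Dimensions of the negative part of $T^1$ for $S(\fh^*\oplus\fh)^{S_n}$.}\label{table}
\vspace{2mm}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc|c}
\hline
Degree & $-4$ & $-3$ & $-2$ & $-1$ & $\dim T^1_{<0}$\\
\hline
$n=3$ & 1 & 2 & 3 & 4 & 10\\
$n=4$ & 1 & 2 & 6 & 10 & 19\\
$n\ge5$ & 1 & 2 & 6 & 14 & 23\\
\hline
\end{tabular}
\end{table}

\begin{Theorem}\label{thm:Sn}
Let $n\ge3$. Every filtered deformation of $S(\fh^*\oplus\fh)^{S_n}$, commutative or not, is either
\begin{enumerate}
\item[$(1)$] a spherical rational Cherednik algebra $eH_{t,c}e$ with $t\neq0$, or
\item[$(2)$] a fiber of one flat family of commutative algebras over an affine space, of dimension $10$ if $n=3$, of dimension $19$ if $n=4$, and of dimension $23$ if $n\ge5$.
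\end{enumerate}
Each degree-one rational Cherednik algebra of {\rm\cite[Theorem~6.4]{FGK}} is a finite module over its center, and that center is a member of the family in~$(2)$.
\end{Theorem}

\begin{proof}
Commutative deformations are covered by Theorem~\ref{thB}(3) and Table~\ref{table}. For a noncommutative one, the leading term of the commutator is a nonzero Poisson bracket on $Z$ of negative degree. It extends to an invariant Poisson bivector on $V$, so its degree is $-1$ or $-2$. In degree $-1$ it would be a nonzero invariant Lie bracket on $V$, and there is none by \cite[Theorem~6.3]{FGK}. In degree $-2$ it is a multiple of the standard bracket. The algebra is then a filtered quantization of $V/S_n$, and so it is a spherical rational Cherednik algebra by a theorem of Losev \cite{Losev}.

For the last statement, the members of the family with zero linear part are the algebras $H_{0,c}$, for which it is known \cite{EG}. The possible nonzero linear parts are the nonzero classes $\ell\in\cC$ of degree $-1$. All choices in Lemma~\ref{lem:skew} can be made homogeneous. So $t\ell$ extends to a graded deformation over $\C[t]$ with commutative spherical subalgebra. By \cite[Theorems~2.1 and~7.2]{SW1}, its fiber at $t=1$ is a Drinfeld orbifold algebra with linear part $\ell$. It therefore belongs to the family of \cite[Theorem~6.4]{FGK}.

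Any other member with linear part $\ell$ differs from this one, at order $t^2$, by a constant class in $\cC$. Its spherical subalgebra is thus commutative modulo $t^3$. It is then commutative, since $V$ has no bivector fields of degree less than $-2$. Now apply Lemma~\ref{lem:satake} in each degree.
\end{proof}

\begin{Remark}
Here $p(c)$ is a multiple of $c^2$. So on a chart, a deformation of $S(V)\#S_n$ with first-order class $c+\ell$, where $c$ is constant and $\ell$ is linear, has center $Q_f$ with $f$ proportional to $t^2(c+\ell)^2+O(t^3)$. The term $c^2$ is the Poisson class, of degree $-4$. The cross terms $c\ell$ span the classes of degree $-3$ in \eqref{eq:Sn}. Since $Z$ has no elements of degree one, these classes are not in the $Z$-submodule generated by the Poisson class. Thus the two extra parameters found in \cite{FGK} correspond to generators of $T^1$, and they must occur in any family as in Corollary~\ref{cor:ci}.
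\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{Altmann} K.~Altmann, The versal deformation of an isolated toric Gorenstein singularity, \emph{Invent. Math.} \textbf{128} (1997), 443--479.

\bibitem{Beauville} A.~Beauville, Symplectic singularities, \emph{Invent. Math.} \textbf{139} (2000), 541--549.

\bibitem{Bellamy} G.~Bellamy, Counting resolutions of symplectic quotient singularities, \emph{Compos. Math.} \textbf{152} (2016), 99--114.

\bibitem{Brieskorn} E.~Brieskorn, Singular elements of semi-simple algebraic groups, in \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Tome~2, 279--284.

\bibitem{CS} H.~Cassens and P.~Slodowy, On Kleinian singularities and quivers, in \emph{Singularities (Oberwolfach, 1996)}, Progr. Math. \textbf{162}, Birkh\"auser, 1998, 263--288.

\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, Noncommutative deformations of Kleinian singularities, \emph{Duke Math. J.} \textbf{92} (1998), 605--635.

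\bibitem{Etingof} P.~Etingof, Cherednik and Hecke algebras of varieties with a finite group action, \emph{Mosc. Math. J.} \textbf{17} (2017), 635--666.

\bibitem{EG} P.~Etingof and V.~Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} \textbf{147} (2002), 243--348.

\bibitem{Farinati} M.~Farinati, Hochschild duality, localization, and smash products, \emph{J. Algebra} \textbf{284} (2005), 415--434.

\bibitem{FGK} B.~Foster-Greenwood and C.~Kriloff, Degree-one rational Cherednik algebras for the symmetric group, \emph{SIGMA} \textbf{17} (2021), 039, arXiv:1912.06743.

\bibitem{GK} V.~Ginzburg and D.~Kaledin, Poisson deformations of symplectic quotient singularities, \emph{Adv. Math.} \textbf{186} (2004), 1--57.

\bibitem{Kaledin} D.~Kaledin, Symplectic singularities from the Poisson point of view, \emph{J. Reine Angew. Math.} \textbf{600} (2006), 135--156.

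\bibitem{KS} S.~Kebekus and C.~Schnell, Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities, \emph{J. Amer. Math. Soc.} \textbf{34} (2021), 315--368.

\bibitem{Kronheimer} P.~B.~Kronheimer, The construction of ALE spaces as hyper-K\"ahler quotients, \emph{J. Differential Geom.} \textbf{29} (1989), 665--683.

\bibitem{Losev} I.~Losev, Deformations of symplectic singularities and orbit method for semisimple Lie algebras, \emph{Selecta Math. (N.S.)} \textbf{28} (2022), Paper No.~30.

\bibitem{Manetti} M.~Manetti, \emph{Lie Methods in Deformation Theory}, Springer Monographs in Mathematics, Springer, 2022.

\bibitem{Nam01} Y.~Namikawa, Deformation theory of singular symplectic $n$-folds, \emph{Math. Ann.} \textbf{319} (2001), 597--623.

\bibitem{Nam06} Y.~Namikawa, On deformations of $\mathbb Q$-factorial symplectic varieties, \emph{J. Reine Angew. Math.} \textbf{599} (2006), 97--110.

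\bibitem{Nam11} Y.~Namikawa, Poisson deformations of affine symplectic varieties, \emph{Duke Math. J.} \textbf{156} (2011), 51--85.

\bibitem{NW} C.~Negron and S.~Witherspoon, The Gerstenhaber bracket as a Schouten bracket for polynomial rings extended by finite groups, \emph{Proc. Lond. Math. Soc.} \textbf{115} (2017), 1149--1169.

\bibitem{Pinkham} H.~C.~Pinkham, \emph{Deformations of Algebraic Varieties with $G_m$ Action}, Ast\'erisque \textbf{20}, 1974.

\bibitem{Ran} Z.~Ran, Unobstructedness of Calabi--Yau orbi-Kleinfolds, \emph{J. Math. Phys.} \textbf{39} (1998), 625--629.

\bibitem{Saito} M.~Saito, Modules de Hodge polarisables, \emph{Publ. Res. Inst. Math. Sci.} \textbf{24} (1988), 849--995.

\bibitem{Schlessinger} M.~Schlessinger, Rigidity of quotient singularities, \emph{Invent. Math.} \textbf{14} (1971), 17--26.

\bibitem{SW1} A.~V.~Shepler and S.~Witherspoon, Drinfeld orbifold algebras, \emph{Pacific J. Math.} \textbf{259} (2012), 161--193.

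\bibitem{SW2} A.~V.~Shepler and S.~Witherspoon, Group actions on algebras and the graded Lie structure of Hochschild cohomology, \emph{J. Algebra} \textbf{351} (2012), 350--381.

\bibitem{Slodowy} P.~Slodowy, \emph{Simple Singularities and Simple Algebraic Groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem{Steenbrink} J.~H.~M.~Steenbrink, Mixed Hodge structure on the vanishing cohomology, in \emph{Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 525--563.

\end{thebibliography}

\end{document}
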